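\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\dRec}{\mathrm{dRec}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tB}{\mathrm{tB}}
\newcommand{\tBax}{\mathrm{tBax}}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\BR}{\operatorname{BR}}

\title[Stacking orders and diagonal rectangulations]{Stacking orders and the Hopf algebra of diagonal rectangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Law and Reading that diagonal rectangulations, with their geometric product and coproduct, form a Hopf algebra isomorphic to the Hopf algebra of twisted Baxter permutations. The bijection and the product are read off from a closed formula for the rectangulation of a permutation. The coproduct is obtained by painting quadrants over one another. No lattice theory and no results about binary trees are needed.
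\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro}

Twisted Baxter permutations first appeared in Reading's study \cite{Rea05} of lattice congruences of the weak order. They index a basis of a Hopf subalgebra tBax of the Malvenuto-Reutenauer Hopf algebra MR \cite{MR}, whose operations are computed by working in MR and discarding terms. Law and Reading \cite{LR} found a geometric model for tBax. They defined a product and a coproduct on diagonal rectangulations, a family counted by the Baxter numbers \cite{ABP}, and proved that the result is a Hopf algebra dRec isomorphic to tBax \cite[Theorems~6.1 and~6.8]{LR}.

Their proof passes through a map $\rho$ from permutations to rectangulations. The fibers of $\rho$ are identified using two Cambrian congruences and the general theory of \cite{Rea05}. The two coproducts are each shown to be multiplicity-free, by separate arguments, and their sets of terms are then matched by an induction. The purpose of this paper is to prove the same theorem directly from the definitions.

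Our argument is organized around \emph{stacking orders}, the ways to lay down the tiles of a rectangulation starting from the bottom-left corner. There are two main observations. The first is that $\rho(z)$ can be written down cell by cell: the cell in row $i$ and column $j$ belongs to the tile named by the first letter of $z$ with value between $i$ and $j$ if $i\ge j$, and by the last such letter if $i\le j$. This gives the product at once, and the fibers of $\rho$ in a paragraph. The second is that each stacking order of the tiles below a monotone path belongs to exactly one completion of those tiles. To find it, paint in turn everything above and to the right of the bottom-left corner of each tile. This gives the coproduct, with its coefficients. The only outside result used is that MR is a graded Hopf algebra.

Several other treatments are related to ours. Giraudo \cite{Gir} builds tBax from a monoid and an insertion algorithm on twin binary trees, and Chatel and Pilaud \cite{ChP} describe the operations of a more general algebra on twin Cambrian trees, the coproduct being a sum over cuts. Law \cite{Law} expresses coproducts of this kind by intervals in the weak order, and Meehan \cite{Mee} applies this to generic rectangulations. Asinowski, Cardinal, Felsner and Fusy \cite{ACFF} unify and simplify the bijections between rectangulations and permutations. Stacking orders themselves are not new, and the first observation is a restatement of a known construction with trees; detailed credit is given in Remarks~\ref{credit 1} and~\ref{credit 2}. What we believe to be new is the painting proof of the coproduct formula and the resulting short route to the whole theorem. The results of \cite{LR} on the lattice, the polytope and ordinary Baxter permutations are not considered here.

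\section{The Hopf algebras MR and tBax}\label{perm sec}

In this section, we recall the operations on permutations. Throughout, $\K$ is a field, $[n]=\{1,\ldots,n\}$, and $[i,j]=\{i,\ldots,j\}$.

\subsection{Permutations}

We write permutations as words. For a word $u$ of $p$ distinct integers, $\std(u)\in S_p$ has its letters in the same relative order as $u$. The vector space MR has basis $\bigcup_{n\ge0}S_n$. For $x\in S_p$ and $y\in S_q$, the product $x\bullet_Sy$ is the sum of all $z\in S_{p+q}$ in which the letters at most $p$ spell $x$ and the other letters spell a word standardizing to $y$. The coproduct is
\[\Delta_S(z)=\sum_{z=uv}\std(u)\otimes\std(v),\]
summed over all factorizations of the word $z$. These operations make MR a connected graded Hopf algebra \cite{MR}.

\subsection{Twisted Baxter permutations}

Two adjacent entries of a permutation are \emph{exchangeable} if some value strictly between them occurs to their left and another such value occurs to their right. A \emph{move} swaps two exchangeable entries, and $\Theta_\tB$ is the equivalence relation generated by moves. (In \cite{Rea05,LR} this relation is presented as the congruence of the weak order that contracts exactly the cover relations given by moves.) A permutation is \emph{twisted Baxter} if it has no exchangeable descent, that is, if it avoids $2$-$41$-$3$ and $3$-$41$-$2$.

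Let tBax be the span of the twisted Baxter permutations. Let $c(x)$ be the sum of the $\Theta_\tB$-class of $x$, and let $r$ be the linear map that fixes twisted Baxter permutations and kills all other permutations. The operations of tBax are
\[x\bullet_\tB y=r(x\bullet_Sy)\qquad\text{and}\qquad\Delta_\tB=(r\otimes r)\circ\Delta_S\circ c.\]
We do not assume that they define a Hopf algebra. We need one easy fact, which is also found in \cite[Proposition~4.3]{LR}.

\begin{proposition}\label{shuffle}
If $x$ or $y$ is not twisted Baxter, then $r(x\bullet_Sy)=0$.
\end{proposition}

\begin{proof}
Let $z$ be a term of $x\bullet_Sy$, and let $d>a$ be entries of $z$ that come from an exchangeable descent of $x$ or $y$. If they come from $x$, then all entries standing between them in $z$ exceed $d$, so $a$ and its predecessor form an exchangeable descent of $z$. If they come from $y$, then all such entries are less than $a$, so $d$ and its successor form one.
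\end{proof}

\section{The Hopf algebra dRec of diagonal rectangulations}\label{rec sec}

In this section, we encode diagonal rectangulations by tables and recall the operations defined in \cite[Section~5]{LR}.

\subsection{Diagonal rectangulations}

The \emph{diagonal} of a square $S$ joins its top-left and bottom-right corners. A \emph{diagonal rectangulation} $R$ of size $n$ is a tiling of $S$ by $n$ rectangles, called \emph{tiles}, such that the diagonal meets the interior of every tile. We name the tiles $R_1,\ldots,R_n$ in their order down the diagonal. A \emph{wall} is a maximal line segment made of sides of tiles and not lying in the boundary of $S$.

The tiles cut the diagonal at $n-1$ points. Every wall contains one of these points. Indeed, if a wall lay strictly below the diagonal, then its top or right endpoint would be the top-right corner of a tile missing the diagonal, and the case of a wall above the diagonal is symmetric. The horizontal and vertical lines through the $n-1$ points thus cut $S$ into $n^2$ \emph{cells}, and each tile is a union of cells.

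Let $(i,j)$ be the cell in row $i$ from the top and column $j$ from the left, and write $R(i,j)=k$ when it lies in $R_k$. In particular $R(k,k)=k$. We call this array the \emph{table} of $R$. Sliding the $n-1$ points along the diagonal does not change the table, and $\dRec_n$ is the set of diagonal rectangulations of size $n$, taken up to equality of tables. The set $\dRec_0$ has one element $\emptyset$.

\begin{remark}
The definition first given in \cite{LR} marks $n-1$ points on the diagonal and asks for noncrossing walls, one through each point. It describes the same tilings. If a tile lies weakly below the diagonal, then the two walls at its top-right corner either share a diagonal point or must cross in order to reach the diagonal, and similarly above. Conversely, where two walls cross, or meet on the diagonal, some tile with a corner there has its interior disjoint from the diagonal.
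\end{remark}

\subsection{Product and coproduct}

Let dRec be the vector space with basis $\bigcup_{n\ge0}\dRec_n$. For $R\in\dRec_{p+q}$, let $\TL_p(R)\in\dRec_p$ and $\BR_q(R)\in\dRec_q$ be the tilings that $R$ induces on the top-left $p\times p$ block and the bottom-right $q\times q$ block of cells. For $R'\in\dRec_p$ and $R''\in\dRec_q$, the product $R'\bullet_\dR R''$ is the sum of all $R$ with $\TL_p(R)=R'$ and $\BR_q(R)=R''$.

A \emph{path} in $R$ runs from the top-left to the bottom-right corner of $S$ along sides of tiles, moving down and to the right. Suppose that a path $\gamma$ has $p$ tiles below it and $q$ tiles above it. A \emph{lower completion} is a diagonal rectangulation of $S$ of size $p$ whose walls contain all parts of walls of $R$ lying strictly below $\gamma$. Let $A_\gamma\in\dRec$ be the sum of the lower completions, with $A_\gamma=\emptyset$ if $p=0$. \emph{Upper completions}, of size $q$, and their sum $B_\gamma$ are defined in the same way on the other side of $\gamma$. The coproduct is
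\[\Delta_\dR(R)=\sum_\gamma A_\gamma\otimes B_\gamma .\]

\section{The isomorphism from tBax to dRec}\label{isom sec}

In this section, we introduce stacking orders and use them first to obtain the bijection and then to compare the operations.

\subsection{Stacking orders}

Two regions \emph{overlap} if their interiors meet. A \emph{staircase} is a union of cells that is closed under moving down or left in $S$. The paths in $R$ correspond bijectively to the staircases that are unions of tiles, each path to the region below it. The \emph{quadrant} $K(U)$ of a rectangle $U$ is the part of $S$ weakly above and weakly to the right of the bottom-left corner of $U$.

A \emph{stacking order} of a family of non-overlapping rectangles is a listing of the family in which no rectangle has a quadrant that overlaps an earlier rectangle. Equivalently, $U$ is listed before $V\ne U$ whenever an interior point of $U$ lies below and to the left of an interior point of $V$. We record a listing by its word of labels. The following three facts are immediate from the second form of the definition.

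\begin{enumerate}
\item[(S1)] A permutation $z$ is a stacking order of $R$ if and only if a step down or left in the table of $R$ never leads to a later letter of $z$, that is, if and only if the tiles of each prefix of $z$ form a staircase.
\item[(S2)] A permutation $uv$ is a stacking order of $R$ if and only if the tiles of $u$ form a staircase and $u$ and $v$ are stacking orders of their respective families of tiles.
\item[(S3)] Reflection in the diagonal preserves labels and reverses stacking orders.
\end{enumerate}

\begin{proposition}\label{formula}
Each $z\in S_n$ is a stacking order of exactly one $R\in\dRec_n$. Its table is
\begin{equation}\label{table}
R(i,j)=\begin{cases}
\text{the first letter of $z$ that lies in $[j,i]$}&\text{if }i\ge j,\\
\text{the last letter of $z$ that lies in $[i,j]$}&\text{if }i\le j.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $z$ is a stacking order of $R$. Let $i\ge j$ and $k=R(i,j)$. Then $k\in[j,i]$, because otherwise the rectangle $R_k$, which contains $(i,j)$ and $(k,k)$, would also contain $(j,j)$ or $(i,i)$. For every $m\in[j,i]$, the cell $(i,j)$ is reached from $(m,m)$ by steps down and left. So $k$ is the first letter in $[j,i]$, by (S1). The case $i\le j$ follows by (S3).

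Conversely, label the cells by \eqref{table}. A cell $(i,j)$ with $i\ge j$ has label $k$ exactly when $j\le k\le i$ and $k$ comes first in both $[j,k]$ and $[k,i]$. These cells form a rectangle whose top-right cell is $(k,k)$. Likewise, the cells with $i\le j$ and label $k$ form a rectangle whose bottom-left cell is $(k,k)$. If $k$ precedes its neighbors $k\pm1$ (those that lie in $[n]$), then the second rectangle is a single cell. If $k$ follows them, then the first is a single cell. Otherwise both rectangles lie in row $k$, or both lie in column $k$. In each case their union is a rectangle, so \eqref{table} is the table of a diagonal rectangulation. A step down or left either enlarges an interval whose first letter is taken or shrinks an interval whose last letter is taken. So $z$ is a stacking order by (S1).
\end{proof}

We write $\rho(z)$ for the rectangulation \eqref{table}. Thus $\rho^{-1}(R)$ is the set of stacking orders of $R$. For example,
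\begin{equation}\label{example}
\rho(2143)=\rho(2413)=
\begin{bmatrix}1&1&3&3\\2&2&3&3\\2&2&3&3\\2&2&4&4\end{bmatrix}.
\end{equation}

This is the map $\rho$ of \cite[Section~6.1]{LR}, which is defined there by gluing two binary trees along the diagonal. The root of the lower tree assigns the cells with $j\le z_1\le i$ to the letter $z_1$, and its two subtrees repeat this on $[1,z_1-1]$ and $[z_1+1,n]$. That is the first line of \eqref{table}. The upper tree does the same with last letters.

\subsection{Bijection}

Our first goal is the following theorem.

\begin{theorem}\label{bij}
The map $\rho:S_n\to\dRec_n$ is onto, its fibers are the $\Theta_\tB$-classes, and each fiber contains exactly one twisted Baxter permutation.
\end{theorem}

We deduce it from two propositions.

\begin{proposition}\label{exists}
Every diagonal rectangulation has a stacking order.
\end{proposition}

\begin{proof}
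Let $L\ne S$ be a staircase that is a union of tiles, possibly empty. By (S1), it suffices to find a tile $U$ outside $L$ such that $L\cup U$ is a staircase. Call a tile \emph{leading} if its top-left cell is the leftmost cell outside $L$ in its row. The top row provides a leading tile. Choose a leading tile $U$ whose top side is as low as possible.

Since $L$ is a staircase, it contains all cells that are to the left of $U$ and no higher than the top row of $U$. If some cell immediately beneath $U$ were outside $L$, then the leftmost such cell would be the top-left cell of a leading tile lower than $U$. So there is no such cell, and $L\cup U$ is a staircase.
\end{proof}

\begin{proposition}\label{unique}
A fiber of $\rho$ contains at most one twisted Baxter permutation.
\end{proposition}

\begin{proof}
Suppose that $\rho(x)=\rho(y)$ with $x\neq y$. Without loss of generality, $x=wd\cdots$ and $y=wa\cdots$, where $w$ is a word and $a<d$. The part of $x$ running from $d$ to $a$ contains a descent $ef$ with $e>a\ge f$. Here $e$ precedes $a$ in $x$ but follows $a$ in $y$. By \eqref{table}, the interval $[a,e]$ has the same first letter in $x$ and $y$, and also the same last letter. Neither of these letters can therefore be $a$ or $e$, so both lie strictly between $f$ and $e$ in value. In $x$, the former precedes $e$, and the latter follows $a$ and hence follows $f$. Thus $ef$ is exchangeable, and $x$ is not twisted Baxter.
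\end{proof}

\begin{proof}[Proof of Theorem~\ref{bij}]
Proposition~\ref{exists} says that $\rho$ is onto. An interval containing two exchangeable entries also contains a letter to their left and a letter to their right, so a move does not change \eqref{table}. Hence each fiber is a union of classes. A move at a descent lowers the number of inversions, so every class contains a twisted Baxter permutation. By Proposition~\ref{unique}, each fiber is a single class and contains just one such permutation.
\end{proof}

\begin{remark}\label{credit 1}
The stacking orders of $R$ are the linear extensions of the adjacency poset of \cite[Remark~6.7]{LR}, and the compatible permutations of \cite[Proposition~3.2]{Rea12}. The proof of Proposition~\ref{exists} is a variant of the corner argument in \cite[Proposition~6.2]{LR}. The pair of trees goes back to \cite{DG}, and its gluing into a rectangulation to \cite{ABP,FFNO}. Each half of \eqref{table} is the classical correspondence between binary trees and range minima \cite{GBT}. The partition of a half-square of intervals into rectangles also appears in \cite{Sch}, and the areas of the two halves of each tile enter the vertex coordinates of \cite{CP}.
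\end{remark}

\subsection{Isomorphism}

We can now state the main theorem.

\begin{theorem}[Law and Reading]\label{main}
The operations $\bullet_\dR$ and $\Delta_\dR$ make $\dRec$ a graded Hopf algebra, and $\rho$ restricts to an isomorphism of Hopf algebras from $\tBax$ to $\dRec$.
\end{theorem}

The proof rests on two lemmas about completions. In both, $\gamma$ is a path in $R$, and $L$ is the staircase below it, made of the tiles $R_a$ for $a$ in a nonempty set $\Gamma$.

\begin{lemma}\label{contain}
A diagonal rectangulation $Q$ of $S$ is a lower completion if and only if its tiles can be indexed by $\Gamma$ so that $Q_a\supseteq R_a$ for all $a\in\Gamma$.
\end{lemma}

\begin{proof}
Let $U$ be a tile of a lower completion $Q$. The interior of $U\cap L$ is connected or empty, since any two of its points can be moved down and left within it to a common point. It meets no wall of $R$, so $U$ overlaps at most one $R_a$ with $a\in\Gamma$. But $Q$ has $|\Gamma|$ tiles, and each $R_a$ overlaps at least one of them. Overlapping is therefore a bijection, and each $R_a$ lies in its partner.

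Conversely, a point of a wall of $R$ strictly below $\gamma$ lies in two distinct tiles $R_a$ and $R_b$ with $a,b\in\Gamma$. It then lies in $Q_a\cap Q_b$, and so on a wall of $Q$.
\end{proof}

We index the tiles of lower completions in this way. Since $Q_a\supseteq R_a$, the labels increase down the diagonal. So a word $u$ on $\Gamma$ is a stacking order of $Q$ exactly when $\rho(\std(u))=Q$ in $\dRec_{|\Gamma|}$.

\begin{lemma}\label{paint}
Every stacking order of a lower completion is a stacking order of $(R_a)_{a\in\Gamma}$. Every stacking order of $(R_a)_{a\in\Gamma}$ is a stacking order of exactly one lower completion.
\end{lemma}

\begin{proof}
The first assertion holds because $R_a\subseteq Q_a$. For the second, let $u$ be a stacking order of $(R_a)_{a\in\Gamma}$. Reading $u$ from left to right, paint each quadrant $K(R_a)$ with the color $a$, covering any earlier paint. We show that the painted square is the one completion required.

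Note first that $K(Q_a)=K(R_a)$ for any lower completion $Q$. Indeed, the rectangle reaching from the bottom-left corner of $Q_a$ to the top-right corner of $R_a$ lies in $L\cap Q_a$, so it overlaps no other tile of $R$ and equals $R_a$. Now suppose that $u$ is a stacking order of $Q$. Then each tile $Q_a$ lies in its own quadrant and overlaps no later quadrant, so it ends up with the color $a$. This proves uniqueness.

For existence, we claim that after each step the colored regions are rectangles that tile $S$, and that the region of each color $a$ used so far contains $R_a$. The tile at the bottom-left corner of $S$ has quadrant $S$, so it comes first in $u$, and the claim holds after one step. Consider a later step, which paints $K(R_b)$. This quadrant overlaps no earlier $R_a$, so the containments persist. Removing a quadrant from a rectangle leaves a rectangle, or nothing, unless the corner of the quadrant is interior to the rectangle.

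Suppose, then, that the bottom-left corner of $R_b$ is interior to the region of color $a$. Four cells of $R$ meet at this corner, and the top-right one is in $R_b$. The other three lie in the staircase $L$, and their tiles precede $R_b$ in $u$. These tiles currently bear their own colors, so all three cells belong to $R_a$. But a rectangle that contains three of the four cells also contains the fourth. This contradiction proves the claim.

At the end we have a tiling by rectangles $Q_a\supseteq R_a$. The interior of each meets the diagonal, so $Q$ is a lower completion by Lemma~\ref{contain}. No earlier color survives in $K(Q_a)=K(R_a)$, so $u$ is a stacking order of $Q$.
\end{proof}

For example, take $\Gamma=\{1,2,4\}$ in \eqref{example}. Painting in the two stacking orders $214$ and $241$ gives the two lower completions
\[
\begin{bmatrix}1&1&4&4\\2&2&4&4\\2&2&4&4\\2&2&4&4\end{bmatrix}
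\qquad\text{and}\qquad
\begin{bmatrix}1&1&1&1\\2&2&4&4\\2&2&4&4\\2&2&4&4\end{bmatrix},
\]
drawn here on the cells of $R$. They are $\rho(213)$ and $\rho(231)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Define a graded linear map $\Phi:\dRec\to\mathrm{MR}$ by
\[\Phi(R)=\sum_{\rho(z)=R}z.\]
It is injective because the fibers of $\rho$ are disjoint and nonempty.

Let $z\in S_{p+q}$. By \eqref{table}, $\TL_p(\rho(z))$ is the image under $\rho$ of the subword of letters at most $p$, and $\BR_q(\rho(z))$ is the image of the standardized subword of the other letters. So, for $R'\in\dRec_p$ and $R''\in\dRec_q$, the product $\Phi(R')\bullet_S\Phi(R'')$ is the sum of all $z$ with $\TL_p(\rho(z))=R'$ and $\BR_q(\rho(z))=R''$. That is,
\begin{equation}\label{prod}
\Phi(R')\bullet_S\Phi(R'')=\Phi(R'\bullet_\dR R'').
\end{equation}

Next, (S2) gives
\[\Delta_S(\Phi(R))=\sum_\gamma\Bigl(\sum_u\std(u)\Bigr)\otimes\Bigl(\sum_v\std(v)\Bigr),\]
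where $u$ and $v$ run over the stacking orders of the tiles below and above $\gamma$, respectively. By Lemma~\ref{paint}, the first inner sum is $\Phi(A_\gamma)$; this is also true when there are no tiles below $\gamma$. Reflection in the diagonal interchanges lower and upper completions, so by (S3) the second inner sum is $\Phi(B_\gamma)$. Hence
\begin{equation}\label{coprod}
\Delta_S\circ\Phi=(\Phi\otimes\Phi)\circ\Delta_\dR.
\end{equation}
Thus $\Phi$ identifies dRec with a graded subbialgebra of MR. Being connected and graded, it is a Hopf algebra.

Finally, Theorem~\ref{bij} says that $\rho:\tBax\to\dRec$ is bijective with inverse $\tau=r\circ\Phi$, and that $c=\Phi\circ\rho$. Let $x$ and $y$ be twisted Baxter. Each is the only twisted Baxter permutation in its class, so Proposition~\ref{shuffle} and \eqref{prod} give
\[x\bullet_\tB y=r\bigl(c(x)\bullet_Sc(y)\bigr)=\tau\bigl(\rho(x)\bullet_\dR\rho(y)\bigr).\]
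By \eqref{coprod}, we also have $\Delta_\tB(x)=(\tau\otimes\tau)(\Delta_\dR(\rho(x)))$. So $\rho$ carries the operations of tBax to those of dRec.
\end{proof}

The two multiplicity statements \cite[Propositions~4.6 and~5.4]{LR}, which are ingredients of the original proof, now come out as a consequence.

\begin{cor}
All coefficients of $\Delta_\dR$ and $\Delta_\tB$ are $0$ or $1$.
\end{cor}

\begin{proof}
By \eqref{coprod} and Theorem~\ref{main}, it suffices to show that two stacking orders $uv$ and $u'v'$ of $R$ with $\std(u)=\std(u')$ and $\std(v)=\std(v')$ coincide. Suppose that $u$ and $u'$ agree before position $k$. Then $u_k$ and $u'_k$ lie in the same maximal interval of $[n]\setminus\{u_1,\ldots,u_{k-1}\}$. Each is the first letter of that interval in its permutation, so they are equal by \eqref{table}. Thus $u=u'$. The words $v$ and $v'$ then have the same letters in the same relative order, so they are equal too.
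\end{proof}

\begin{remark}\label{credit 2}
Embedding an algebra in MR by summing over fibers is the method of Loday and Ronco \cite{LoRo}. Grouping the terms of a coproduct by the set of letters in the prefix is standard, and is done in \cite{ChP,Law,LR}. The first assertion of Lemma~\ref{paint} is observed in the proof of \cite[Theorem~6.8]{LR}, and the second takes the place of the induction there. Dividing a square by successive quadrants is a device also used, for a different purpose, in rectangle packing \cite{DT}.
\end{remark}

\end{document}
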